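\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Sup-norm Estimates for $\db$ with Loss]
{Sup-norm Estimates for $\db$ in $\C^3$:\\
an Explicit Counterexample and the Sharp Loss for Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grundmeier, Simon and Stens{\o}nes asserted sup-norm and H\"older estimates
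for $\db$ on all bounded pseudoconvex domains in $\C^3$ with real-analytic
boundary. The assertion is false, as Du has shown. We give a shorter
disproof, based on one explicit formula, and we prove a corrected theorem for
the domains $\{\sum|F_j|^2<1\}$. On such domains of hypersurface type at most
$2k$, the critical loss is $\frac12-\frac1{2k}$ derivatives. In particular the
asserted conclusions hold on these domains for data in $C^{1/2}$, and
$\frac12$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about the Cauchy--Riemann equations is whether $\db u=f$ has
a bounded solution whenever $f$ is a bounded $\db$-closed $(0,1)$-form. This
paper concerns that question, and its H\"older version, on pseudoconvex
domains with real-analytic boundary in $\C^3$.

Around 1970 the kernels of Henkin \cite{Hen} and Ram\'{\i}rez \cite{Ram} led
to a positive answer for strictly pseudoconvex domains. In 1980 Sibony
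\cite{Sib} found a smooth pseudoconvex counterexample, and attention turned to
domains of finite type. Positive results followed in $\C^2$
\cite{For,FK,R90} and for convex domains \cite{DFF}. In 2019 Grundmeier, Simon
and Stens{\o}nes stated the following \cite[Main Theorem 2]{GSS} (we use the
numbering of the 2019 preprint).

\begin{quote}
$(*)$ On a bounded pseudoconvex domain in $\C^3$ with real-analytic boundary
of D'Angelo type $2L$, one can solve $\db u=f$ with
$\norm{u}_\infty\le C\norm{f}_\infty$, and with H\"older estimates of every
order less than $\frac1{2L}$.
\end{quote}

\emph{Statement $(*)$ is false, so no proof of it can be given.} The first
counterexample is due to Du \cite{Du}. On
$\{|w|^2+|z_1^4-z_2^5|^2+|z_2|^{16}<1\}$, Du sums a lacunary series of cut-off
forms to obtain a continuous closed form with no bounded solution. We shorten
the disproof by replacing the cut-offs and the series with a single formula.
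We then determine how much of $(*)$ survives on a class of domains that
contains these counterexamples.

We call $\Omega$ a \emph{sum-of-squares domain} if
\[
\Omega=\{z\in U:\rho(z)<0\}\Subset U,\qquad \rho=|F|^2-1,
\]
where $U\subset\C^3$ is open, $F\colon U\to\C^N$ is holomorphic, and
$d\rho\ne0$ on $\di\Omega$. These are the domains of \cite[Example 2.3]{GSS}.
They are pseudoconvex with compact real-analytic boundary, and hence of finite
D'Angelo type \cite{DF,DA}.

Write $\langle x,y\rangle=\sum x_j\bar y_j$. For $p\in\di\Omega$, the set
$H_p=\{\langle F,F(p)\rangle=1\}$ is a smooth complex hypersurface near $p$,
and $\rho=|F-F(p)|^2$ on $H_p$. Let $k(p)$ be the vanishing order at $p$ of
$(F-F(p))|_{H_p}$. We say that $\Omega$ has \emph{hypersurface type at most
$2k$} if $k(p)\le k$ for all $p$. (The number $2k(p)$ is the Bloom--Graham
type, but we use only the definition.) Smooth curves in $H_p$ have order of
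contact at least $2k(p)$, so $k(p)\le L$ if the D'Angelo type is at most $2L$.
Put
\[
\lambda_k=\frac12-\frac1{2k}.
\]
Below, ``form'' means $(0,1)$-form unless stated otherwise, and $\db$ is taken
in the sense of distributions.

\begin{mainthm}\label{thm:neg}
Let $k\ge2$, $0<a<\lambda_k$ and $a<s<1$. There is a sum-of-squares domain of
hypersurface type at most $2k$, with $F$ polynomial, on which
\begin{enumerate}
\item some closed form in $C^a(\Ob)$ has no bounded solution;
\item some bounded closed form has no solution $u$ with $|\rho|^au$ bounded;
\item some closed form in $C^s(\Ob)$ has no solution in $C^{s-a}(\Ob)$.
\end{enumerate}
On this domain the sup-norm estimate in $(*)$ fails even for forms that are
real-analytic and closed in a neighborhood of $\Ob$.
\end{mainthm}

The next theorem shows that the threshold $\lambda_k$ is exact.

\begin{mainthm}\label{thm:pos}
Let $\Omega$ be a sum-of-squares domain of hypersurface type at most $2k$, and
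let $\lambda_k<a<1$.
\begin{enumerate}
\item Every bounded closed form $f$ has a solution with
$|u|\le C|\rho|^{-a}\norm{f}_\infty$.
\item If $a<s<1$, every closed form $f\in C^s(\Ob)$ has a solution with
$\norm{u}_{C^{s-a}}\le C\norm{f}_{C^s}$.
\end{enumerate}
The constants do not depend on $f$.
\end{mainthm}

Taking $s=\frac12$ in Main Theorem \ref{thm:pos}, and $k$ large in Main
Theorem \ref{thm:neg}, gives the corrected version of $(*)$.

\begin{cor}
On a sum-of-squares domain of D'Angelo type $2L$, for each
$0<\delta<\frac1{2L}$ one can solve $\db u=f$ with
$\norm{u}_{C^{1/(2L)-\delta}}\le C\norm{f}_{C^{1/2}}$. No exponent smaller
than $\frac12$ on the right gives even bounded solutions on all such domains.
\end{cor}

We do not prove the positive statements for general real-analytic boundaries,
and we do not decide the endpoint $a=\lambda_k$.

The obstruction in Main Theorem \ref{thm:neg} is the one used by Du, who in
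turn follows a strategy of Sibony: holomorphic functions miss a Fourier
coefficient along a singular curve. Our additions are the closed formula, the
H\"older data and the sharp exponent. For Main Theorem \ref{thm:pos} we use
Henkin's kernel with the support function pulled back from the ball, as in
\cite{PSP,BP}. Those papers also assert bounded solvability, and Du's appendix
identifies the term of the kernel that they leave uncontrolled. The new point
here is Lemma \ref{lem:key}, which estimates that term. Extending the data
across the boundary is a device of Lieb and Range \cite{LR}; see also Gong
\cite{Gong}.

The paper is arranged as follows. Section \ref{sec:ex} contains the
counterexamples and is independent of the later sections. In section
\ref{sec:key} we set up the kernel and the extension, and in section
\ref{sec:est} we estimate the kernel. Section \ref{sec:proof} proves Main
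Theorem \ref{thm:pos}. In section \ref{sec:comments} we show that the
conditional theorem in $\C^n$ from \cite{GSS} fails as well.

We write $A\lesssim B$ for $A\le CB$. We use the Hardy--Littlewood lemma
\cite{R86}: if $\Omega$ is a smooth bounded domain, $0<\alpha<1$, and
$|\nabla g|\le A\dist(\cdot,\di\Omega)^{\alpha-1}$ on $\Omega$, then
$|g(z)-g(z')|\lesssim A|z-z'|^\alpha$.

\section{Examples}\label{sec:ex}

In this section we prove Main Theorem \ref{thm:neg}. For positive integers $q$
and $M$, put
\[
m=kq,\qquad \mu=\lambda_k-\frac1m,\qquad \beta=\frac{m-q-1}{2M}.
\]
Choose $q$ so that $\mu>a$ and $\mu\neq s$. Then choose $M>m$ so that
\begin{equation}\label{eq:gap}
\mu-\beta>a.
\end{equation}

\subsection{The domain}
Let
\begin{equation}\label{eq:dom}
\Omega=\{(z_1,z_2,w):|w|^2+|z_1^k-z_2^m|^2+|z_2|^{2M}<1\}.
\end{equation}
This set is bounded. The flow $(e^{qx}z_1,e^xz_2,e^xw)$, $x\in\mathbb R$,
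multiplies each of the three terms by a positive power of $e^x$. Hence
$\Omega$ is connected and $d\rho\ne0$ on $\di\Omega$.

If $w(p)\ne0$, then $(z_1,z_2)$ are coordinates on $H_p$, and the component
$z_1^k-z_2^m$ shows that $k(p)\le k$. If $w(p)=0$, then $H_p$ contains the
line through $p$ in the $w$-direction, so $k(p)=1$.

\subsection{The form}
For $0\le\gamma<1$ and $0\le\e\le1$, put $\xi=1+\e-w$ and
$Q=|z_2|^{2m}+\xi$. Since $\Re\xi>0$ on $\Omega$, we may define
\[
v=\xi^{\gamma-\mu}\,\frac{z_1^{k-1}z_2^{m-1}\bar z_2^{\,m}}{Q},\qquad
f=\db v=m\,\xi^{1+\gamma-\mu}\,\frac{z_1^{k-1}|z_2|^{2m-2}}{Q^2}\,d\bar z_2 .
\]
On $\Omega$ we have $|z_1^k-z_2^m|^2<1-|w|^2\le2|\xi|$. Therefore
\[
|\xi|\le|Q|,\qquad |z_2|^{2m}\le|Q|,\qquad |z_1|^{2k}\lesssim|Q|,
\]
and so
\[
|f|\lesssim|\xi|^{1+\gamma-\mu}|Q|^{\mu-1}\le|\xi|^\gamma .
\]
A derivative in $z_1$, in $z_2$ or $\bar z_2$, or in $w$ multiplies this bound
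by at most a constant times $|Q|^{-1/2k}$, $|Q|^{-1/2m}$ or $|\xi|^{-1}$,
respectively. Thus $|\nabla f|\lesssim|\xi|^{\gamma-1}$. Also
$|\xi|\ge\dist(\cdot,\di\Omega)$, because $(z_1,z_2,1)\notin\Omega$. Hence $f$
is bounded uniformly in $\e$, and $f\in C^\gamma(\Ob)$ when $\gamma>0$.

\subsection{The obstruction}
Let $0<t\le\frac12$ and $R=t^{1/2M}$, and let $0\le w\le1-t$. On the $k$ discs
\[
\{(\omega z^q,z,w):|z|\le R\},\qquad\omega^k=1,
\]
we have $\rho\le(1-t)^2+t-1\le-t/2$. For $g$ continuous on $\Omega$, define
\[
\Lambda_w(g)=\frac1k\sum_{\omega^k=1}\frac{\omega}{2\pi i}
\oint_{|z|=R}g(\omega z^q,z,w)\,\frac{dz}{z^{m-q}} .
\]
Then $|\Lambda_w(g)|\le t^{-\beta}\max|g|$, the maximum being over the
boundary circles.

If $h$ is holomorphic on $\Omega$, then $\Lambda_w(h)=0$. Indeed, only the
powers $z_1^j$ with $j\equiv-1\pmod k$ in the Taylor series of $h$ contribute
to $\sum_\omega\omega\,h(\omega z^q,z,w)$. This holomorphic function of $z$ is
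therefore divisible by $z^{q(k-1)}=z^{m-q}$.

Every solution $u$ of $\db u=f$ differs from $v$ by a holomorphic function.
On the circles,
$v=\xi^{\gamma-\mu}\omega^{-1}z^{m-q-1}R^{2m}/(R^{2m}+\xi)$. Since
$R^{2m}=t^{m/M}$ and $M>m$, we obtain
\begin{equation}\label{eq:obs}
\Lambda_w(u)=\xi^{\gamma-\mu}\frac{R^{2m}}{R^{2m}+\xi}
=(1+o(1))\,\xi^{\gamma-\mu}\qquad\text{as }t\to0\text{ with }\xi\le2t .
\end{equation}

\begin{proof}[Proof of Main Theorem \ref{thm:neg}]
Take $\e=0$ and $w=1-t$. By \eqref{eq:obs},
$\max|u|\gtrsim t^{\gamma-\mu+\beta}$ on circles where $|\rho|\ge t/2$. In
view of \eqref{eq:gap}, the choice $\gamma=a$ proves (1), and $\gamma=0$
proves (2).

For (3), take $\e=0$ and $\gamma=s$. Then
\[
\Lambda_{1-t}(u)-\Lambda_{1-2t}(u)=(1-2^{s-\mu}+o(1))\,t^{s-\mu}.
\]
If $u\in C^{s-a}(\Ob)$, the left side is $O(t^{s-a-\beta})$. This contradicts
\eqref{eq:gap}, since $s\ne\mu$.

Finally take $\gamma=0$, $\e=t$ and $w=1-t$. Then $v$ and $f$ are
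real-analytic near $\Ob$ and $\norm{f}_\infty\lesssim1$, while every solution
has $\norm{u}_\infty\gtrsim t^{\beta-\mu}\to\infty$.
\end{proof}

\begin{example}
For $k=m=5$ and $M=8$ we have $\mu-\beta=\frac1{80}$. So on
$\{|w|^2+|z_1^5-z_2^5|^2+|z_2|^{16}<1\}$, the bounded closed form
\[
\frac{(1-w)^{4/5}\,z_1^4\,|z_2|^8}{(|z_2|^{10}+1-w)^2}\,d\bar z_2
\]
has no bounded solution.
\end{example}

\section{Key Ingredients in the Positive Theorem}\label{sec:key}

From now on $\Omega$ is as in Main Theorem \ref{thm:pos}. Shrink $U$ and fix
$c_0>0$ so that $\{\rho\le2c_0\}$ is compact in $U$ and $d\rho\ne0$ where
$|\rho|\le2c_0$. We will decrease $c_0$ finitely many times.

\subsection{Setting up the kernel}
The set $\Omega'=\{\rho<2c_0\}$ is pseudoconvex. By Hefer's lemma \cite{R86},
there are holomorphic functions $h_{jl}$ on $\Omega'\times\Omega'$ with
$F_j(\zeta)-F_j(z)=\sum_lh_{jl}(\zeta,z)(\zeta_l-z_l)$. Put
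\[
P=\sum_{j,l}\overline{F_j(\zeta)}\,h_{jl}(\zeta,z)\,d\zeta_l,\qquad
\Phi=\langle F(\zeta)-F(z),F(\zeta)\rangle .
\]
Both are holomorphic in $z$, and
\begin{equation}\label{eq:phi}
2\Re\Phi=\rho(\zeta)-\rho(z)+|F(\zeta)-F(z)|^2 .
\end{equation}
Let $r=|\zeta-z|$ and $b=r^{-2}\sum_l(\bar\zeta_l-\bar z_l)\,d\zeta_l$. For
$\rho(z)<\rho(\zeta)$, define
\begin{equation}\label{eq:K}
K=\frac{b\wedge P\wedge\db_\zeta b}{\Phi}
+\frac{b\wedge P\wedge\db_\zeta P}{\Phi^2}.
\end{equation}
On the product space let $\db=\db_\zeta+\db_z$, and let $B_j$ be the part of
$b\wedge(\db b)^2$ of degree $j$ in $d\bar z$.

\begin{lemma}\label{lem:formula}
There are absolute constants $\kappa_0,\kappa_1$ with the following property.
Let $|c|<c_0$. Let $\tilde f$ be a bounded form with compact support in
$\{\rho<c_0\}$, and suppose that $g=\db\tilde f$ is integrable and vanishes on
$\{\rho<c\}$. Then
\[
u(z)=\kappa_0\int B_0\wedge\tilde f+\kappa_1\int K\wedge g
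\]
satisfies $\db u=\tilde f$ on $\{\rho<c\}$.
\end{lemma}

\begin{proof}
The Bochner--Martinelli--Koppelman formula \cite{R86} says that
\[
\tilde f=\kappa_0\,\db\int B_0\wedge\tilde f+\kappa_1\int B_1\wedge\db\tilde f
\]
for smooth forms with compact support, with suitable constants. The kernels
are locally integrable functions of $\zeta-z$, so mollification extends the
formula to our $\tilde f$.

Let $\sigma=P/\Phi$. Contraction with $\sum(\zeta_l-z_l)\di/\di\zeta_l$ sends
$b$ and $\sigma$ to $1$, so it annihilates $b-\sigma$, $\db b$ and
$\db\sigma$. A product of three of these forms has top degree in $d\zeta$ and
is also annihilated, so it is zero. Consequently
\begin{align*}
\db\big[b\wedge\sigma\wedge(\db b+\db\sigma)\big]
&=\sigma\wedge(\db b)^2+(\sigma-b)\wedge\db b\wedge\db\sigma
-b\wedge(\db\sigma)^2\\
&=b\wedge(\db b)^2-\sigma\wedge(\db\sigma)^2 .
\end{align*}
The form in brackets is $K+K_1$, where $K_1$ has degree one in $d\bar z$.
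Since $\sigma$ is holomorphic in $z$, the terms of degree one in $d\bar z$
give $B_1=\db_zK+\db_\zeta K_1$.

If $\rho(z)<c$, then $K_1(\cdot,z)$ is smooth near the support of the closed
form $g$, so $\int\db_\zeta K_1\wedge g=0$. Thus
$\int B_1\wedge g=\db\int K\wedge g$, and the lemma follows.
\end{proof}

The first integral in Lemma \ref{lem:formula} is a convolution with a kernel
that is homogeneous of degree $-5$ on $\mathbb R^6$ and smooth away from $0$.
Its $C^\alpha(\Ob)$ norm is therefore $\lesssim\|\tilde f\|_\infty$ for every
$\alpha<1$. Only the second integral needs attention.

\subsection{Extending the data}
We need an extension whose $\db$ is large only in the normal direction.

\begin{lemma}\label{lem:ext}
Let $0<s<1$, and let $f$ be closed with $\norm{f}_{C^s(\Ob)}\le1$. Then $f$
has a continuous extension $\tilde f$, with compact support in
$\{\rho<c_0\}$ and $|\tilde f|\lesssim1$, such that $\db\tilde f$ is
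integrable, vanishes on $\Omega$, and outside $\Ob$ satisfies
\[
\db\tilde f=\db\rho\wedge g_1+g_2,\qquad
|g_1|\lesssim\rho^{s-1},\qquad|g_2|\lesssim\rho^s .
\]
\end{lemma}

\begin{proof}
Cover $\di\Omega$ by finitely many small balls $U_j$. For each $j$ choose
$\varphi_j\in C_c^\infty(\C^3)$ with integral $1$, supported near a large
multiple of the inward normal. After decreasing $c_0$, we have
\[
\rho(\zeta+\e x)\le\rho(\zeta)-2\e\qquad
(\zeta\in U_j,\ x\in\operatorname{supp}\varphi_j,\ 0<\e\le c_0),
\]
and there are $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j=1$ near
$\{0\le\rho\le c_0\}$. For $\zeta\in U_j$ with $0<\rho(\zeta)<2\e$, define
coefficientwise
\[
f_j(\zeta,\e)=\int f(\zeta+\e x)\varphi_j(x)\,dV(x).
\]
This is smooth in $(\zeta,\e)$, and $\db_\zeta f_j=0$. If $\zeta^*$ is the
boundary point nearest to $\zeta$, then $|f_j-f(\zeta^*)|\lesssim\e^s$. Also
$|\di_\e f_j|\lesssim\e^{s-1}$, because the $\e$-derivative of the mollifying
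kernel has integral $0$ and $L^1$ norm $O(1/\e)$.

Let $\psi\in C_c^\infty(-c_0,c_0)$ equal $1$ near $0$. Outside $\Ob$ put
$\tilde f=\psi(\rho)\sum\chi_j\,f_j(\zeta,\rho(\zeta))$. Since
$\sum\db\chi_j=0$, we get, with $\e=\rho(\zeta)$,
\[
\db\tilde f=\db\rho\wedge\sum_j\chi_j\,\di_\e\big(\psi(\e)f_j\big)
+\psi(\rho)\sum_j\db\chi_j\wedge\big(f_j-f(\zeta^*)\big).
\]
This has the required form and is integrable. As $\tilde f$ is continuous
across $\di\Omega$, the boundary terms from the two sides cancel in Stokes'
theorem. So the distribution $\db\tilde f$ has no part carried by
$\di\Omega$.
\end{proof}

\section{Estimates for the Kernel}\label{sec:est}

Let $S_c=\{\rho=c\}$, with surface measure $dS$, and put
\[
\ell(\zeta)=\sum_j|dF_j\wedge\di\rho|(\zeta).
\]
This measures the complex tangential derivatives of $F$. Throughout this
section $|c|\le c_0$ and $\rho(z)<c$, and constants do not depend on $c$ or
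$z$.

\begin{lemma}\label{lem:key}
For $t>0$, let $E=\{\zeta\in S_c:|\Phi(\zeta,z)|\le t\}$. Then
\[
\int_E\frac{dS}{r^3}\lesssim t,\qquad\qquad
\int_E\frac{\ell\,dS}{r}\lesssim t^{2-a}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: local coordinates.} Fix $p\in\di\Omega$. Take affine coordinates
$\zeta=(\zeta',\zeta_3)$ centered at $p$ with $\di\rho(p)=d\zeta_3$. Choose
$\zeta'=(\zeta_1,\zeta_2)$ so that some component of $F-F(p)$ vanishes to
order exactly $k(p)$ on the curve $H_p\cap\{\zeta_2=0\}$.

For $y\in\C^N$ put $W_y(\zeta)=\langle F(\zeta)-y,y\rangle$. Then
$W_{F(p)}$ defines $H_p$ and has differential $d\zeta_3$ at $p$. So there are
a polydisc $D=D'\times D_3$ about $p$ and an open neighborhood $Y$ of $F(p)$
such that, for $y\in Y$, we have $|\di W_y/\di\zeta_3-1|\le\frac12$ on $D$,
and $\{W_y=0\}\cap D$ is a holomorphic graph $\zeta_3=\phi_y(\zeta')$
depending continuously on $y$. In particular
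\begin{equation}\label{eq:graph}
|\zeta_3-\phi_y(\zeta')|\le2|W_y(\zeta)|\qquad\text{on }D.
\end{equation}
Put $G_y(\zeta')=F(\zeta',\phi_y(\zeta'))-y$. Shrink $D'$ and $Y$. By
Rouch\'e's theorem, the chosen component of $G_y(\cdot,\zeta_2)$ has exactly
$k(p)$ zeros $\alpha_j=\alpha_j(\zeta_2,y)$ in a fixed disc, and it is bounded
below on the boundary of that disc. Dividing out the zeros and applying the
minimum principle gives
\begin{equation}\label{eq:weier}
|G_y(\zeta')|\gtrsim\prod_{j=1}^{k(p)}|\zeta_1-\alpha_j|
\qquad(\zeta'\in D',\ y\in Y).
\end{equation}

Choose a polydisc $V=V'\times V_3\Subset D$ about $p$ with
$F(\overline V)\subset Y$ and $\di\rho/\di(\Re\zeta_3)\ge1$ on $V$. Then
$(\zeta',\Im\zeta_3)$ are coordinates on $S_c\cap V$, and $dS$ is comparable
to Lebesgue measure in them. After decreasing $c_0$, finitely many such $V$
cover $\{|\rho|\le c_0\}$, so it suffices to integrate over $E\cap V$. Since
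$r\gtrsim|\zeta'-z'|$ and $|\zeta'-z'|^{-3}$ is locally integrable on $\C^2$,
both integrals are uniformly bounded. We may therefore assume that $t$ is
small.

\emph{Step 2: reduction to two variables.} Let $y=F(z)$ and
$\zeta\in E\cap V$. By \eqref{eq:phi}, $|F(\zeta)-y|^2\le2t$, and hence
$y\in Y$. Since $W_y=\Phi-|F-y|^2$, inequality \eqref{eq:graph} gives
\begin{equation}\label{eq:thin}
|\zeta_3-\phi_y(\zeta')|\le6t .
\end{equation}
So for fixed $\zeta'$, the variable $\Im\zeta_3$ lies in an interval of length
$12t$. This proves the first estimate.

By \eqref{eq:thin} we also have $|G_y(\zeta')|\le\sqrt{2t}+O(t)$, so $\zeta'$
lies in
\[
A=\{\zeta'\in V':|G_y(\zeta')|^2\le4t\}.
\]
Next, $\di\rho(\zeta)=\sum\overline{F_j(\zeta)}\,dF_j=dW_y(\zeta)+O(\sqrt t)$.
At the point $(\zeta',\phi_y(\zeta'))$, the form $dW_y$ is a multiple of
$d\zeta_3-d\phi_y$, and therefore $dF_j\wedge dW_y=dG_{y,j}\wedge dW_y$ there.
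That point is within $O(t)$ of $\zeta$, so
$\ell(\zeta)\lesssim|dG_y(\zeta')|+\sqrt t$. The Cauchy--Schwarz inequality
now gives
\begin{equation}\label{eq:CS}
\int_{E\cap V}\frac{\ell\,dS}{r}\lesssim
t\,\Big(t+\int_A|dG_y|^2\Big)^{1/2}
\Big(\int_A\frac{1}{|\zeta'-z'|^2}\Big)^{1/2}.
\end{equation}

\emph{Step 3: the two integrals.} For the first we argue as in the
Chern--Levine--Nirenberg inequality \cite{CLN}. Each component $G$ of $G_y$
satisfies
\[
\Delta\log(t+|G|^2)=\frac{4t\,|dG|^2}{(t+|G|^2)^2}\ge0,
\]
and on $A$ this is $\gtrsim|dG|^2/t$. Multiply by a fixed nonnegative
$\chi\in C_c^\infty(D')$ equal to $1$ on $V'$, and move $\Delta$ onto $\chi$.
The result is
\[
\int_A|dG_y|^2\lesssim t\log(1/t).
\]
For the second, \eqref{eq:weier} shows that each slice
$A\cap\{\zeta_2=\text{const}\}$ lies in at most $k$ discs of radius
$O(t^{1/2k})$. For $0<\theta<2$ we have
$|\zeta'-z'|^{-2}\le|\zeta_1-z_1|^{-\theta}|\zeta_2-z_2|^{\theta-2}$.
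Integrating first in $\zeta_1$ gives
\[
\int_A\frac1{|\zeta'-z'|^2}\lesssim t^{(2-\theta)/2k}.
\]
Thus \eqref{eq:CS} is
$\lesssim t^{2-\lambda_k-\theta/4k}\sqrt{\log(1/t)}$. Since $a>\lambda_k$,
this is $\lesssim t^{2-a}$ when $\theta$ is small.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\tau=c-\rho(z)$. For $i=0,1$,
\[
\int_{S_c}|\nabla_z^iK\wedge\db\rho|\,dS\lesssim\tau^{-a-i},\qquad\qquad
\int_{S_c}|\nabla_zK|\,dS\lesssim\tau^{-2}.
\]
\end{lemma}

\begin{proof}
We have $|b|\lesssim r^{-1}$, $|\db_\zeta b|\lesssim r^{-2}$ and
$|\Phi|\lesssim r$. So a $z$-derivative of \eqref{eq:K} costs at most a factor
$|\Phi|^{-1}$. Every term of $\db_\zeta P$, and of its $z$-derivatives,
contains a factor $d\overline{F_j}(\zeta)$. Hence
\[
|\nabla_z^iK\wedge\db\rho|\lesssim
\frac1{r^3|\Phi|^{1+i}}+\frac{\ell}{r|\Phi|^{2+i}},\qquad
|\nabla_zK|\lesssim\frac1{r^3|\Phi|^3}.
\]
By \eqref{eq:phi}, $\tau/2\le|\Phi|\lesssim1$ on $S_c$. Split $S_c$ into the
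sets $t/2\le|\Phi|\le t$ with $t=\tau,2\tau,4\tau,\dots$. By Lemma
\ref{lem:key}, such a set contributes
$O(t^{-i}+t^{-a-i})=O(t^{-a-i})$ to the first integral and $O(t^{-2})$ to the
second. Since $a>0$, both geometric series converge.
\end{proof}

\section{Proof of Main Theorem \ref{thm:pos}}\label{sec:proof}

\subsection{Bounded data}
Let $\norm{f}_\infty\le1$. Take a smooth function $\chi$ equal to $1$ on
$(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\e>0$, apply Lemma
\ref{lem:formula} with $c=-2\e$ and
\[
\tilde f=\chi(\rho/\e)f,\qquad g=\e^{-1}\chi'(\rho/\e)\,\db\rho\wedge f.
\]
We obtain $u_\e$ with $\db u_\e=f$ on $\{\rho<-2\e\}$. If $\rho(z)\le-4\e$,
the coarea formula and Lemma \ref{lem:kernel} give
\[
|u_\e(z)|\lesssim1+\frac1\e\int_{-2\e}^{-\e}(c-\rho(z))^{-a}\,dc
\lesssim|\rho(z)|^{-a}.
\]
The differences $u_\e-u_{\e'}$ are holomorphic where both functions are
defined. By Montel's theorem, some sequence with $\e\to0$ converges locally
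uniformly on $\Omega$. Its limit proves (1).

\subsection{H\"older data}
Let $\norm{f}_{C^s}\le1$. Apply Lemma \ref{lem:formula} with $c=0$ to the
extension from Lemma \ref{lem:ext}. We have already estimated the first
integral, so consider $u_1=\int K\wedge g$. At a fixed point of $\Omega$ we
have $|u_1|\lesssim\norm{g}_{L^1}\lesssim1$. For $z\in\Omega$ put
$x=|\rho(z)|$, which is comparable to $\dist(z,\di\Omega)$. The coarea formula
and Lemma \ref{lem:kernel} give
\[
|\nabla u_1(z)|\lesssim\int_0^{c_0}
\left(\frac{c^{s-1}}{(c+x)^{1+a}}+\frac{c^s}{(c+x)^2}\right)dc
\lesssim x^{s-a-1}+x^{s-1}\lesssim x^{s-a-1}.
\]
By the Hardy--Littlewood lemma, $\norm{u_1}_{C^{s-a}}\lesssim1$. This proves
(2). \qed

\section{Some Comments on Bumping and Higher Dimensions}\label{sec:comments}

Main Theorem 1 of \cite{GSS} asserts the conclusions of $(*)$ in $\C^n$ under
an extra hypothesis. Near each $p\in\di\Omega$ there should be a pseudoconvex
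$\Omega_p^*$ and a function $\Phi_p$ with
\[
\Ob\setminus\{p\}\subset\Omega_p^*,\qquad
|\Phi_p|\sim\dist(\cdot,\di\Omega_p^*)\text{ on }\di\Omega,\qquad
\{\Phi_p=0\}\cap\overline{\Omega_p^*}=\{p\}.
\]
(The closure in the last condition is as in the final section of \cite{GSS}.)
Every sum-of-squares domain satisfies this hypothesis. In a small ball about
$p$, take $\Phi_p=1-\langle F,F(p)\rangle$, so that
$\rho=|F-F(p)|^2-2\Re\Phi_p$, and let
\[
\Omega_p^*=\{\rho<2|\Phi_p|\}
=\big\{\Phi_p\notin(-\infty,0],\ \ |F-F(p)|<2\Re\sqrt{\Phi_p}\big\}.
\]
The second description shows that $\Omega_p^*$ is pseudoconvex. The fiber of
$F$ through $p$ is a compact analytic set, hence finite. So near $p$ we have
$\rho>0$ on $\{\Phi_p=0\}\setminus\{p\}$, which gives the first and third
conditions. For the second, the Lipschitz function $\rho-2|\Phi_p|$ equals
$-2|\Phi_p|$ on $\di\Omega$, so the distance is $\gtrsim|\Phi_p|$. It is
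$\lesssim|\Phi_p|$ because $d\Phi_p(p)\ne0$ and $\{\Phi_p=0\}$ misses
$\Omega_p^*$.

Thus \eqref{eq:dom} also refutes the conditional theorem. As in \cite{Du},
adding $|z_3|^2+\dots+|z_{n-1}|^2$ to the defining function gives a
counterexample in every $\C^n$ with $n\ge3$, using the same forms and discs.

On an arbitrary bounded pseudoconvex domain in $\C^3$ with real-analytic
boundary, subelliptic estimates \cite{Kohn,DF} and the Sobolev embedding give
H\"older solutions for data in $C^3(\Ob)$. Main Theorem \ref{thm:neg} shows
that no exponent below $\frac12$ suffices for all such domains. We do not know
whether $C^{1/2}$ always does.

\end{document}
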